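\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\T}{\mathcal T}
\newcommand{\A}{\mathcal A}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\la}{\longrightarrow}

\title{K--Theory for Triangulated Categories:\\
A Short Proof of the Theorem of the Heart}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\setcounter{section}{-1}

\section{Introduction}

Neeman defined the $K$--theory of a triangulated category $\T$ by means of a
bisimplicial set, which we denote $N(\T)$. A simplex is a rectangular array of
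Mayer--Vietoris squares in $\T$, with a coherent differential. For an abelian
category $\A$, the arrays of bicartesian squares form a bisimplicial set
$N(\A)$, which has the homotopy type of Quillen's $Q$--construction. We give a
short proof of the main theorem of \cite{N2}.

\begin{theorem}[Theorem of the Heart]\label{main}
Suppose $\A$ is the heart of a $t$--structure on a small triangulated category
$\T$, and define $N(\T)$ as in Section~\ref{defs}. Then the inclusion
$N(\A)\to N(\T)$ is a homotopy equivalence.
\end{theorem}

As in \cite{N2}, two conditions are built into the definition of $N(\T)$.

First, a simplex must be a direct sum of diagrams, each of which lifts to some
model of $\T$. The lifting is not part of the data, and different summands may
use different models. This is the definition recommended in \cite{N2}; see the
proof of Theorem~1.2 and Remarks~1.3 and~1.4 of Part~III(A). It presupposes that
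$\T$ has a model, a hypothesis made explicit in \cite{N3}. Our proof works for
any non--empty class of models, algebraic or not, and whether or not direct
sums are allowed.

Second, the objects in a simplex are bounded for the $t$--structure.
Non--degeneracy cannot replace this condition. In the bounded above derived
category of finite dimensional vector spaces over $k$, the object
$X=\bigoplus_{n\ge0}\Sigma^{2n}k$ is isomorphic to $k\oplus\Sigma^2X$, so $k$
has class zero in $K_0$.

We do not treat the variants without a lifting condition, for which see
\cite{N4,MTW}, nor the companion theorem of \cite{N2} about graded objects.

Let us review the earlier proofs. The original one occupies the two parts of
\cite{N2}, and relies on \cite{N1}. The detailed version \cite{N3} has 144
pages. Barwick \cite{B} gave a short proof of the analogue for the Waldhausen
$K$--theory of stable $\infty$--categories, which Efimov \cite{E} has since
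refined. As Barwick stresses, that is a different theorem, and its proof uses a
fibration theorem which is not available for triangulated categories. The
difficulty in $N(\T)$ is that a homotopy may depend only on the diagram in $\T$,
where neither cones nor differentials are functorial.

The proof below rests on the observation that one fibration suffices, and that
this one can be constructed in $\T$. In Section~\ref{kernels} we replace $N(\T)$
by a version $iS(\T)$ of Waldhausen's $S$--construction. Let $wS(\T)$ have the
same objects, but allow all morphisms which are isomorphisms on cohomology in
positive degrees. The fibration is
\[
iS(\A)\la iS(\T^{\ge0})\la wS(\T).
\]
In Section~\ref{rotation} we rotate diagrams to show that $\Sigma^2$ is
homotopic to the identity. It follows at once that the base is contractible, and
that the middle term is equivalent to $iS(\T)$. Section~\ref{truncation}
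supplies a truncation and a homotopy, and Section~\ref{proof} uses them to
identify the fiber. No theorem of $K$--theory is assumed.

The ingredients have the following sources. The plan of exhibiting the heart as
the fiber over a space killed by suspension is Barwick's. Section~\ref{kernels}
is a version of Theorem~5.1 of \cite{N1}, reproved here with the simplest case
of Neeman's homotopy, followed by the argument of \cite[Lemma~1.4.1]{W}. The
periodic diagrams of Section~\ref{rotation} are familiar from higher triangles
\cite{BBD} and the paracyclic $S$--construction \cite{L2}. Truncating a whole
diagram inside a model is an idea of \cite{N2}. The formula in
Lemma~\ref{mix} is the one Waldhausen uses to prove additivity
\cite[\S1.4]{W}, and Section~\ref{proof} follows the pattern of Quillen's
Theorem~B \cite{Q}. What we add is that, if one truncates first, Waldhausen's
formula is well defined in $\T$, differentials included.

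\section{Which Diagrams Are Simplices}\label{defs}

Replace $\T$ by its bounded part $\bigcup_n\T^{\ge-n}\cap\T^{\le n}$. Write
$H^n\colon\T\to\A$ for the cohomology functors, and put $\E=\T^{\ge0}$. A map is
an isomorphism if it is one on every $H^n$. Ordered sets are finite, non--empty
and totally ordered, and $Q*P$ means $Q$ followed by $P$. In a matrix, $1$
stands for the evident structure map. Direct sums, images and cones are chosen
once and for all.

A \emph{model} for $\T$ is a stable $\infty$--category $\C$ with an exact
equivalence $h\C\to\T$. We use only elementary facts about models
\cite[\S\S1.1, 1.2.1, 1.2.2]{L1}. Diagram categories in $\C$ are stable.
Cofibers, connecting maps and truncations are functorial in $\C$. The full
subcategory of $\C$ on the heart is equivalent to the ordinary category $\A$.

\begin{defin}\label{shapes}
We consider three kinds of diagram in a model $\C$.

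\smallskip\noindent\textbf{\ref{shapes}.1.}
A \emph{grid} is a functor $G\colon I\times J\to\C$, with $I$ and $J$ ordered
sets, in which all squares are bicartesian. Its \emph{rows} are the $G_{a,-}$.
For $a\le b$ and $j\le k$ it gives a distinguished triangle
\begin{equation}\label{MV}
G_{aj}\xrightarrow{(1,-1)}G_{ak}\oplus G_{bj}\xrightarrow{(1,1)}G_{bk}
\xrightarrow{\ d\ }\Sigma G_{aj}.
\end{equation}
By naturality, the differential $d$ of the largest square determines the others.

\smallskip\noindent\textbf{\ref{shapes}.2.}
A \emph{staircase} on $I$ is a functor $(a,b)\mapsto X_{ab}$ on the pairs
$a\le b$ in $I$, in which each $X_{aa}$ is zero and all squares are bicartesian.
For $a\le b\le c$ it gives a distinguished triangle, natural in $(a,b,c)$,
\[
X_{ab}\la X_{ac}\la X_{bc}\xrightarrow{\delta_{abc}}\Sigma X_{ab}.
\]
Let $0$ be the least element of $I$. Restriction to the \emph{first row}
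$(X_{0b})_{b>0}$ is an equivalence from staircases to functors
$I\smallsetminus\{0\}\to\C$ \cite[Lemma~1.2.2.4]{L1}.

\smallskip\noindent\textbf{\ref{shapes}.3.}
In a grid, the fiber $W_{ab}$ of $G_{aj}\to G_{bj}$ is independent of $j$, and
these fibers form a staircase. A \emph{grid with kernels on $P\subset I$} is a
grid together with the staircase $W|_P$ and the maps $W_{ab}\to G_{aj}$ and
$\delta\colon G_{bj}\to\Sigma W_{ab}$, for $a\le b$ in $P$. For these rows, $d$
is the composite $G_{bk}\to\Sigma W_{ab}\to\Sigma G_{aj}$.
\end{defin}

The \emph{shadow} of such a diagram is its image in $\T$, together with its
differentials. A morphism of diagrams in $\T$ must commute with both the
structure maps and the differentials.

\begin{defin}\label{admissible}
Fix a non--empty class of models. A diagram in $\T$ is \emph{admissible} if it
is isomorphic to a finite direct sum of shadows of diagrams in these models.
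(The reader may instead allow only one summand throughout.) Grids and staircases
in $\T$ are always assumed admissible.

Let $\cS$ be one of $\A$, $\T^{\ge n}$, $\T^{\le n}$ or $\T$. The
$(p,q)$--simplices of $N(\cS)$ are the grids on $[p]\times[q]$ with entries in
$\cS$. The $p$--simplices of $s(\cS)$ are the staircases on $[p]$ with entries
in $\cS$. These are also the objects of two simplicial categories. In $iS(\cS)$
the morphisms are the isomorphisms. In $wS(\cS)$ they are the \emph{$w$--maps},
the morphisms $f$ with $H^n(f_{ab})$ invertible for all $a\le b$ and all $n\ge1$.
\end{defin}

Each construction below is carried out in $\T$, and respects isomorphisms and
direct sums. To see that it preserves admissibility, it is therefore enough to
apply it to one shadow and lift the result. Models have no other role.

\begin{remark}
The models in \cite{N2} are categories of complexes $C^b(\mathcal Q)$, and a
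lifting is an array of bicartesian squares of complexes. Such an array is a grid
in the derived $\infty$--category. Conversely, a grid there is determined up to
equivalence by its first row and first column. These form a diagram on a free
category, so they are determined up to equivalence by their image in
$D^b(\mathcal Q)$. Using fractions and mapping cylinders, represent their maps
successively by monomorphisms of complexes, and fill in the array by pushouts.
Thus the two notions of lifting give the same $N(\T)$.
\end{remark}

\begin{remark}\label{heart}
A distinguished triangle with its three terms in $\A$ is the same as a short
exact sequence; the third map is unique. Hence $N(\A)$ consists of all arrays of
bicartesian squares in $\A$, and $iS(\A)$ is the usual $S$--construction. These
diagrams lift to every model.
\end{remark}

A map is an \emph{equivalence} if its realisation is a homotopy equivalence. We
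use four standard facts.
\begin{description}
\item[(S1)] A levelwise equivalence of simplicial spaces is an equivalence. A
multisimplicial set has the same realisation as its diagonal.
\item[(S2)] A natural transformation gives a homotopy. In particular, a functor
with an adjoint is an equivalence.
\item[(S3)] If an augmented simplicial space has an extra first or last
degeneracy, the augmentation is an equivalence.
\item[(S4)] Let $X_\bullet\to Y_\bullet$ be a map of simplicial spaces. Suppose
that, for every $[q']\to[q]$, the square formed by $X_q\to Y_q$ and
$X_{q'}\to Y_{q'}$ is homotopy cartesian. Then so is the square formed by
$X_0\to Y_0$ and $|X_\bullet|\to|Y_\bullet|$ \cite[Proposition~1.6]{S}.
\end{description}
Our simplicial spaces all come from multisimplicial sets, so no cofibrancy
hypothesis is needed. A simplicial homotopy is a rule taking a simplex $X$ on
$P$ and a monotone map $\alpha\colon P\to\{0,1\}$ to a simplex $X^\alpha$ on $P$,
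compatibly with simplicial operators. We call $a\in P$ \emph{early} if
$\alpha(a)=0$, and \emph{late} otherwise.

\section{Why Kernels May Be Chosen}\label{kernels}

Let $\cS$ be $\A$ or $\T$. Define a trisimplicial set $D(\cS)$ as follows. A
simplex on $(U,P,J)$ is a grid on $(U*P)\times J$ with kernels on $P$, all
entries and kernels lying in $\cS$. Keeping only the rows in $U$ gives a map to
$N(\cS)$. Keeping only the kernels gives a map to $s(\cS)$.

\begin{prop}\label{compare}
The maps $N(\cS)\longleftarrow D(\cS)\la s(\cS)\la iS(\cS)$ are equivalences.
\end{prop}

\begin{proof}
\textbf{\ref{compare}.1. The map $D(\cS)\to s(\cS)$.}
First forget the rows in $U$. For fixed $P$ and $J$ there is an extra
degeneracy, which repeats the first row of $P$ as a new last row of $U$. Next
forget the columns. For fixed $P$, with last element $p$, there is an extra
degeneracy which inserts $(W_{ap})_{a\in P}$ as a new first column. All its maps
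and differentials are among the given ones. Now apply (S3) and (S1).

\smallskip\noindent\textbf{\ref{compare}.2. The map $D(\cS)\to N(\cS)$.}
Fix a grid $G$ on $U\times J$, with last row $x$. By (S1) it suffices to
contract the fiber over $G$. A simplex of the fiber consists of further rows
$y_a$, for $a\in P$, with kernels $W$. Let $0$ be the first element of $J$, and
put
\[
y'_{aj}=x_j\oplus y_{a0},\qquad\text{with maps}\qquad
x\xrightarrow{(1,0)}y'_a\xrightarrow{(1,1)}y_a .
\]

The first homotopy replaces $y_a$ by $y'_a$ for early $a$. The new grid maps to
the old one, by the identity on $G$, and we obtain its largest differential by
composing with this map. In column $0$, the automorphisms
$(\xi,\eta)\mapsto(\xi,\xi+\eta)$ of $y'_{a0}$ identify the part indexed by $P$
with the direct sum of $(y_{a0})_{a\in P}$ and the column
\[
x_0=\cdots=x_0\la0=\cdots=0 .
\]
Let $W^\alpha$ be the direct sum of the kernels of these two columns. Thus
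$W^\alpha_{ab}=x_0\oplus W_{ab}$ if $a$ is early and $b$ is late, and
$W^\alpha_{ab}=W_{ab}$ otherwise. It maps to column $0$, and hence to every
column. It remains to give the differential from the $(b,j)$ entry to
$\Sigma W^\alpha_{ab}$. Its component in $\Sigma W_{ab}$ is the map to $y_{bj}$
followed by the old $\delta$. Its component in $\Sigma x_0$, when there is one,
is $d\colon y_{bj}\to\Sigma x_0$.

To check admissibility, form the same rows in a model. A chain of rows is a grid
exactly when the fiber of each map is a constant row. This holds for
$x\to y'_a$ and $x\to y_a$, and therefore for the maps between these rows. The
kernels may be computed in column $0$, so they are as stated. The component in
$\Sigma W_{ab}$ is correct by naturality for the map to the old grid. For the
component in $\Sigma x_0$, use naturality for the map of arrows
$(y'_a\to y_b)\to(y'_b\to y_b)$. On fibers it is the projection to $x_0$, and
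the fiber sequence of $y'_{bj}\to y_{bj}$ is \eqref{MV}.

The second homotopy uses the row $y'_a$ for early $a$, and $x$ for late $a$.
This is the direct sum of two grids: $G$ with its last row repeated, and the
grid with constant rows equal to $y_{a0}$ for early $a$ and to $0$ elsewhere.
Its kernels are $W_{ab}$, $y_{a0}$ or $0$, according as both, one or neither of
$a,b$ are early, with the given maps and differentials. This too can be formed
in a model.

The two homotopies agree when all vertices are early. When all are late, the
first is the identity and the second is constant. So the fiber is contractible.

\smallskip\noindent\textbf{\ref{compare}.3. The map $s(\cS)\to iS(\cS)$.}
Fix $k$, and consider the simplicial set of chains $X^0\cong\cdots\cong X^k$.
Replace $X^l_{ab}$ by $X^0_{ab}$ whenever $a$ is early, transporting all maps
along the given isomorphisms. This is a deformation retraction onto the constant
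chains. Apply (S1).
\end{proof}

\section{Why the Double Suspension Is Homotopic to the Identity}\label{rotation}

\begin{construction}
Let $X$ be a staircase on $Q*P$. Its \emph{rotation} $\rho X$ is the diagram on
$P*Q$ given by
\[
\rho X|_P=X|_P,\qquad (\rho X)_{aj}=\Sigma X_{ja}\quad(a\in P,\ j\in Q),\qquad
\rho X|_Q=\Sigma^2X|_Q .
\]
For $a\le b$ in $P$ and $j\le k$ in $Q$, the three blocks are joined by
$\delta\colon X_{ab}\to\Sigma X_{ja}$ and
$\Sigma\delta\colon\Sigma X_{ka}\to\Sigma^2X_{jk}$. The differentials for the
triples $(a,b,j)$ and $(a,j,k)$ are the suspended structure maps
$\Sigma X_{jb}\to\Sigma X_{ab}$ and $\Sigma^2X_{jk}\to\Sigma^2X_{ja}$. The
functor $\rho$ preserves $w$--maps, and commutes with the simplicial operators
in $P$ and in $Q$.
\end{construction}

\begin{lemma}\label{rot}
The diagram $\rho X$ is admissible. Moreover $X\cong\Sigma^2X'$ for some
admissible $X'$.
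\end{lemma}

\begin{proof}
Lift $X$, and number its vertices $0,\dots,m-1$. By successive pushouts and
pullbacks, extend it to the strip $\{(a,b)\in\mathbb Z^2: a\le b\le a+m\}$, with
zeros on both edges and all squares bicartesian. The squares with zero corners
$(b,b)$ and $(a,a+m)$ give isomorphisms $X_{b,a+m}\cong\Sigma X_{ab}$, natural
in $(a,b)$. Any $m$ consecutive integers carry a staircase. By the definition of
connecting maps, its differential $\delta_{abc}$ is
$X_{bc}\to X_{b,a+m}\cong\Sigma X_{ab}$. So the staircase on $P\cup(Q+m)$ has
shadow $\rho X$, and the one on $\{-m,\dots,-1\}$ gives $X'$.
\end{proof}

\begin{prop}\label{shift}
The inclusion $iS(\E)\to iS(\T)$ is an equivalence, and $wS(\T)$ is
contractible.
\end{prop}

\begin{proof}
Let $\iota\colon B\to B'$ be either the inclusion
$iS(\T^{\ge n})\to iS(\T^{\ge n-2})$ or the identity of $wS(\T^{\le n})$. Put
$\widehat B_P=B_{P*P}$, and let $\pi_0,\pi_1\colon\widehat B\to B$ be the
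restrictions to the two copies of $P$. They are homotopic: given $\alpha$,
restrict to the early vertices of the first copy and the late vertices of the
second. Also $\pi_0$ is an equivalence, by (S1) and (S3). Indeed $\widehat B$ is
the diagonal of $(Q,P)\mapsto B_{Q*P}$, and for fixed $Q$, repeating the last
vertex of $Q$ is an extra degeneracy.

Rotation gives a map $\rho\colon\widehat B\to\widehat{B'}$, and
\[
\iota\pi_0\ \simeq\ \iota\pi_1\ =\ \pi_0\rho\ \simeq\ \pi_1\rho\ =\ \Sigma^2\pi_0 .
\]
Hence $\iota\simeq\Sigma^2$.

In the first case $\Sigma^2$ is levelwise an equivalence of categories, by
Lemma~\ref{rot}, so $\iota$ is an equivalence. In the second case, take $n\ge0$.
The identity is homotopic to $\Sigma^{2n}$, which factors through
$wS(\T^{\le0})$. There every morphism is a $w$--map, so each level has a zero
object and is contractible. Thus $wS(\T^{\le n})$ is contractible. Both
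assertions follow by passing to the union over $n$.
\end{proof}

\section{Why the Truncations Are Well--Defined}\label{truncation}

Let $J\to Y\to Y'\to\Sigma J$ be a distinguished triangle with $J\in\T^{\le0}$,
and let $Z\in\E$. Since $\operatorname{Hom}(\Sigma J,Z)=0$,
\begin{equation}\label{unique}
\text{a map $Y\to Z$ which vanishes on $J$ factors \emph{uniquely} through $Y'$.}
\end{equation}
This will control the structure maps. The differentials need more care, since
their targets lie in $\Sigma\E$. But $\delta_{abc}$ is the composite of
$\delta_{0bc}$ with $\Sigma X_{0b}\to\Sigma X_{ab}$, so only the $\delta_{0bc}$
have to be checked.

From now on $Q=\{0,\dots,q\}$. A staircase on $Q$, or on $Q*P$, is
\emph{reduced} if its entries lie in $\E$ and $X_{0a}\in\T^{\ge1}$ for all
$a\in Q$.

\begin{lemma}\label{reduce}
Let $X$ be a staircase on $Q$ or on $Q*P$, with $X_{ab}\in\E$ whenever $a\ge q$.
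There is a $w$--map $\eta\colon X\to LX$ to a reduced staircase, with
$\eta_{ab}$ invertible for $a\ge q$, through which every morphism from $X$ to a
reduced staircase factors uniquely.
\end{lemma}

\begin{proof}
The assertion is compatible with direct sums, so we may lift $X$. In the model,
let $J\to X$ be the map of staircases with first row
\[
J_{0b}=\tau^{\le0}X_{0,\min(b,q)}\la X_{0b},
\]
and let $\eta\colon X\to LX$ be its cofiber. Each $J_{ab}$ lies in $\T^{\le0}$,
and vanishes for $a\ge q$. So $\eta$ is a $w$--map, invertible for $a\ge q$. For
$b\le q$ we have $(LX)_{0b}=\tau^{\ge1}X_{0b}$. For $a\le b\le q$ the object
$(LX)_{ab}$ is the cone of a map in $\T^{\ge1}$, and so lies in $\E$. For
$a\le q\le b$ it is an extension of $X_{qb}$ by $(LX)_{aq}$. Hence $LX$ is
reduced.

Now work in $\T$, and let $X\to Z$ be a morphism with $Z$ reduced. The composite
$J_{0b}\to J_{ab}\to Z_{ab}$ factors through $Z_{0,\min(b,q)}\in\T^{\ge1}$, so
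it vanishes. By \eqref{unique}, applied to $J_{0a}\to J_{0b}\to J_{ab}$, the map
$J_{ab}\to Z_{ab}$ vanishes. By \eqref{unique} again, we get unique
factorisations $(LX)_{ab}\to Z_{ab}$, and they commute with the structure maps.
They commute with $\delta_{0bc}$ after composition with $\eta_{bc}$. If $b\le q$
then $\Sigma Z_{0b}\in\E$, and \eqref{unique} lets us cancel $\eta_{bc}$. If
$b\ge q$ then $\eta_{bc}$ is invertible.
\end{proof}

\begin{construction}\label{K}
Let $X$ be a staircase in $\E$. The maps $H^0X_{0a}\to H^0X_{0b}$ are monic,
since $H^{-1}X_{ab}=0$. So the objects
\[
K_{ab}=\operatorname{Im}\,(H^0X_{0b}\to H^0X_{ab})\cong H^0X_{0b}/H^0X_{0a}
\]
form a staircase $K=K(X)$ in $\A$, functorial in $X$. The maps
$K_{ab}\subset H^0X_{ab}\to X_{ab}$ form a morphism $K\to X$. Indeed, for any
lift of $X$ they are the shadow of the map with first row
$\tau^{\le0}X_{0b}\to X_{0b}$. The exact sequence
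\[
0\la K_{ab}\la H^0X_{ab}\la H^1X_{0a}\la H^1X_{0b}
\]
shows that a $w$--map $f$ of staircases in $\E$ is invertible at $(a,b)$ if and
only if $K(f)$ is.
\end{construction}

Now let $X$ be a reduced staircase on $Q*P$, so that $K$ vanishes on $Q$. Given
a monotone $\alpha\colon P\to\{0,1\}$, let $r\colon Q*P\to Q*P$ send the early
vertices of $P$ to $q$ and fix all other vertices. Then $r$ is monotone and
$ra\le a$. Define objects $X^\alpha_{ab}$ by distinguished triangles
\begin{equation}\label{pushout}
K_{ra,rb}\xrightarrow{(1,-1)}X_{ra,rb}\oplus K_{ab}\xrightarrow{\ e\ }
X^\alpha_{ab}\la\Sigma K_{ra,rb}.
\end{equation}

\begin{lemma}\label{mix}
There is a unique way to make the $X^\alpha_{ab}$ into a staircase so that
$e\colon r^*X\oplus K\to X^\alpha$ is a morphism. This staircase is reduced, is
functorial in $X$, and is compatible with the simplicial operators in $P$. If
$f$ is a $w$--map which is invertible on $P$, then so is $f^\alpha$.
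\end{lemma}

\begin{proof}
For existence, lift $X$ and take the cofiber of $r^*K\to r^*X\oplus K$ in the
model. The first map of \eqref{pushout} is monic on $H^0$, so the entries lie in
$\E$. On $Q$ nothing has changed, so $X^\alpha$ is reduced.

We prove functoriality and uniqueness together. Let $f\colon X\to Y$ be a
morphism of reduced staircases, and give $X^\alpha$ and $Y^\alpha$ any
structures as in the statement. By \eqref{unique} there are unique maps
$f^\alpha_{ab}$ compatible with $e$, and they commute with the structure maps.
They commute with $\delta_{0bc}$ after composition with $e_{bc}$, and we must
remove $e_{bc}$. Count the vertices of $Q$ as early. There are two cases.

\smallskip\noindent\textbf{\ref{mix}.1. The vertices $b$ and $c$ are both early
or both late.}
Then $K_{rb,rc}$ is $0$ or $K_{bc}$ respectively. In either event $e_{bc}$ is a
split epimorphism, and may be cancelled.

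\smallskip\noindent\textbf{\ref{mix}.2. The vertex $b$ is early and $c$ is late.}
We are comparing two maps from $X^\alpha_{bc}$ to
\[
\Sigma Y^\alpha_{0b}\cong\Sigma Y_{0,rb}\oplus\Sigma K(Y)_{0b}.
\]
Since $Y$ is reduced, the first summand lies in $\E$. So the first components
agree, by \eqref{unique}. The projection to $K(Y)_{0b}$ is the structure map
$Y^\alpha_{0b}\to Y^\alpha_{rb,b}\cong K(Y)_{0b}$. The second components
therefore agree if $f^\alpha$ commutes with the differential of the
distinguished triangle
\[
X^\alpha_{rb,b}\la X^\alpha_{rb,c}\la X^\alpha_{bc}\la\Sigma X^\alpha_{rb,b}.
\]
By axiom TR3, the pair $(f^\alpha_{rb,b},f^\alpha_{rb,c})$ extends to a morphism
from this triangle to the corresponding one for $Y$. Since $X^\alpha_{rb,b}$
lies in $\A$, \eqref{unique} shows that the third map of this morphism is
$f^\alpha_{bc}$, as required.

\smallskip
Thus $f^\alpha$ is a morphism, and the case $f=1$ gives uniqueness. The triangle
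\eqref{pushout} depends only on which of $a,b$ are early and on the restriction
of $X$ to $Q\cup\{a,b\}$. So uniqueness gives compatibility with simplicial
operators. Finally, \eqref{pushout} gives natural isomorphisms
$H^nX^\alpha_{ab}\cong H^nX_{ra,rb}$ for $n\ge1$, and
$H^0X^\alpha_{0b}\cong K_{0b}$. Hence $K(X^\alpha)\cong K(X)$, and the last
assertion follows from Construction~\ref{K}.
\end{proof}

\section{The Proof of the Theorem of the Heart}\label{proof}

Let $M_{Q,P}$ be the category whose objects are the staircases in $\E$ on $Q*P$,
and whose morphisms are the $w$--maps invertible on $P$. These form a
bisimplicial category $M$. Write $M_q$ for the simplicial category obtained by
fixing $Q=\{0,\dots,q\}$. Let $\Psi\subset M_0$ be the full simplicial
subcategory of staircases with entries in $\A$. There are maps
\[
\pi\colon M_q\to wS_q(\E),\quad X\mapsto X|_Q,\qquad\qquad
\kappa\colon M_q\to\Psi,\quad X\mapsto K(X)|_{\{0\}*P}.
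\]
In the other direction, let $V\in wS_q(\E)$ and $K\in\Psi$. Pull $V$ back to
$Q*P$ by collapsing $P$ to $q$, pull $K$ back by collapsing $Q$ to $0$, and let
$\sigma(V,K)$ be the direct sum. It is $V$ on $Q$ and $K$ on $P$, and its other
entries are $V_{aq}\oplus K_{0b}$. It is admissible by Remark~\ref{heart}.

\begin{lemma}\label{product}
The map $(\pi,\kappa)\colon M_q\to wS_q(\E)\times\Psi$ is an equivalence.
\end{lemma}

\begin{proof}
Let $M'_q\subset M_q$ and $R_q\subset wS_q(\E)$ be the full subcategories of
reduced staircases. By Lemma~\ref{reduce} both inclusions have left adjoints,
the first for each $P$. So they are equivalences, and it suffices to treat
$(\pi,\kappa)\colon M'_q\to R_q\times\Psi$. Here $(\pi,\kappa)\sigma$ is
naturally isomorphic to the identity. Lemma~\ref{mix} gives a homotopy
$X\mapsto X^\alpha$ on $M'_q$. When all of $P$ is late, $X^\alpha\cong X$. When
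all of $P$ is early, $X^\alpha\cong r^*X\oplus K(X)\cong\sigma(\pi X,\kappa X)$.
These isomorphisms are natural in $X$ and $P$, so $\sigma$ is a homotopy inverse.
\end{proof}

\begin{lemma}\label{fiber}
The inclusion $|\Psi|\to|M|$ is an equivalence.
\end{lemma}

\begin{proof}
We apply (S4) to $\pi\colon|M_q|\to|wS_q(\E)|$. By Lemma~\ref{product}, $\kappa$
identifies every homotopy fiber with $|\Psi|$. We must check that each
$\theta\colon[q']\to[q]$ induces equivalences of homotopy fibers. Every
component of $wS_q(\E)$ contains a reduced $V$, and for such a $V$ the map
$\sigma(V,-)$ is inverse to the identification. So the map in question is
\[
\Psi\la\Psi,\qquad K\longmapsto\kappa\,\theta^*\sigma(V,K).
\]
This staircase has first row $(H^0V_{\theta(0),q}\oplus K_{0b})_{b\in P}$. The
inclusion of the second summand is invertible on $P$, so it is a natural
transformation from the identity of $\Psi$. Thus (S4) applies.

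The category $wS_0(\E)$ consists of zero objects, and is contractible. By
Lemma~\ref{reduce}, the inclusions of $R_q$ into $wS_q(\E)$ and into $wS_q(\T)$
both have left adjoints. Hence $wS(\E)\simeq wS(\T)$, which is contractible by
Proposition~\ref{shift}. So (S4) shows that $|M_0|\to|M|$ is an equivalence.
Finally $\Psi\to M_0$ is an equivalence, by Lemma~\ref{product} with $q=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Restriction to $P$ gives the vertical maps of a commutative square
\[
\begin{array}{ccc}
|\Psi| & \la & |M|\\[2pt]
\big\downarrow & & \big\downarrow\\[2pt]
|iS(\A)| & \la & |iS(\E)|.
\end{array}
\]
The top map is an equivalence by Lemma~\ref{fiber}. For the vertical maps, fix
$P$, with first element $a$. On the right, repeating $a$ as a new last vertex of
$Q$ is an extra degeneracy. On the left, repeating $a$ as the vertex $0$ is a
section, and the maps $K_{0b}\to K_{ab}$ give a natural transformation from the
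identity of $\Psi_P$ to restriction followed by this section. So both vertical
maps are equivalences, and hence so is $iS(\A)\to iS(\E)$.

By Proposition~\ref{shift}, $iS(\A)\to iS(\T)$ is an equivalence. The maps of
Proposition~\ref{compare} commute with the inclusion $\A\subset\T$. Therefore
$N(\A)\to N(\T)$ is an equivalence.
\end{proof}

\end{document}
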